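\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}

\title{\Large\bf A Short Proof of the Stability of Rarefaction Waves for the 1D Compressible Navier--Stokes Equations with Density-dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Jiu, Wang and Xin showed that rarefaction waves of the isentropic Navier--Stokes equations with viscosity $\rho^\alpha$, $\frac12<\alpha\le\frac{\gamma+1}2$, are stable under large perturbations that may contain vacuum. We give a short proof of their result. The weak solution is obtained as a limit of positive solutions of the same equations. No artificial viscosity enters the estimates, the smoothed wave needs no small parameter, and no third moment of the initial velocity is assumed. Convergence of the density follows from its uniform continuity and one interpolation inequality. We also prove that the solution is eventually strong and that the whole perturbation tends to zero in $L^2$.

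\medskip
\noindent{\bf AMS subject classification:} 35Q30, 35L65, 35B40, 76N10

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_x=0, & x\in\R,\ t>0,\\
(\rho u)_t+(\rho u^2+p)_x=(\mu u_x)_x,\\
(\rho,\rho u)(0,\cdot)=(\rho_0,m_0),
\end{cases}
\qquad p=\rho^\gamma,\quad \mu=\rho^\alpha,
\end{equation}
for a gas of density $\rho\ge0$ and velocity $u$, with far fields $(\rho_\pm,u_\pm)$ at $x=\pm\infty$. We always assume
\begin{equation}\label{range}
\rho_\pm>0,\qquad \gamma>1,\qquad \tfrac12<\alpha\le\tfrac{\gamma+1}2 .
\end{equation}
In particular $\alpha<\gamma$. The sound speed, the characteristic speeds and the Riemann invariants are
\[
\sigma=\sqrt{p'(\rho)},\qquad \lambda^\pm=u\pm\sigma,\qquad \Sigma^\pm=u\pm\frac{2\sigma}{\gamma-1}.
\]
Away from vacuum the system is equivalent to
\begin{equation}\label{RI}
\Sigma^\pm_t+\lambda^\pm\Sigma^\pm_x=\rho^{-1}(\mu u_x)_x ,
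\end{equation}
and dropping the right side gives the Euler system. We suppose that the far fields are joined by a 2-rarefaction wave of the Euler system. This means that $\Sigma^-$ has the same value at both of them and that $w_-<w_+$, where $w_\pm=\lambda^+(\rho_\pm,u_\pm)$.

For constant viscosity, the stability of such waves goes back to Matsumura and Nishihara \cite{MN1,MN2}. For degenerate viscosity the basic tool is the entropy of Kanel' \cite{Ka} and Bresch--Desjardins \cite{BD}. With it, Li, Li and Xin \cite{LLX} proved that vacuum disappears in finite time on a bounded interval, and Jiu and Xin \cite{JX} treated the line with a constant far field. The theorem discussed here is due to Jiu, Wang and Xin \cite{JWX}, who later extended their method to waves adjacent to vacuum \cite{JWX2}. Decay rates are studied in the recent work \cite{HHLX}. For data without vacuum, global strong solutions were constructed by Mellet and Vasseur \cite{MV} for $\alpha<\frac12$, and in \cite{Ha,CDNP,KV,BH} for larger $\alpha$ under various hypotheses.

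The proof in \cite{JWX} replaces $\mu$ by $\rho^\alpha+\varepsilon\rho^\theta$. The resulting error terms are controlled by tying $\varepsilon$ to the length of the time interval and by flattening the wave. A third moment of the velocity is then propagated to obtain compactness. Finally, the large-time limit is found by differentiating a high power of the density perturbation in time, which requires a regularization. We replace these three parts as follows.
\begin{enumerate}
\item Only the initial data are approximated. Since $\alpha<\gamma$, a maximum principle keeps the solutions with smooth positive data away from vacuum (Lemma \ref{lower}). We may therefore work with $\mu=\rho^\alpha$ throughout. The uniform estimate then takes one identity, one pointwise bound and Gronwall's inequality (Lemma \ref{entropy}).
\item Concentration of kinetic energy at vacuum is excluded by the transport term, which gives a local gain of integrability without any further assumption on the data (Lemma \ref{gain}).
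\item The modulus of continuity that gives compactness of the density is uniform in time. With it, the large-time limit is immediate, directly for weak solutions (Section 4).
\end{enumerate}

Several ideas are borrowed. The weighted sum of energy and entropy in Lemma \ref{entropy}, and the completion of the square there, are from \cite{JWX}. Lemma \ref{lower} is the Oleinik-type estimate of Burtea and Haspot \cite{BH}, who work with a constant far field; we prove it in mass coordinates. A truncation of the viscosity that turns out to be inactive is used in \cite{KV}. Gaining integrability from a flux is an idea of Lions, Perthame and Tadmor \cite{LPT}, applied to viscous flow in \cite{CP}; here an elementary multiplier replaces their entropies. The splitting at vacuum in the limit process follows \cite{MV2}. Apart from textbook facts, the only result we quote without proof is strong solvability for a viscosity bounded above and below, stated in Section 3.

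\medskip
\noindent\emph{Notations.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$, and $\int$ for $\int_\R dx$. Positive constants $c,C$ may depend on $\alpha$, $\gamma$, the wave and the bounds assumed in each statement. They do not depend on time or on the index of an approximation. The relation $f\asymp g$ means $cg\le f\le Cg$.

\section{Preliminaries and Main Results}

\subsection{Rarefaction waves}

We use the smoothed wave of \cite{MN2,JWX}. Fix any $q\ge2$ and $\eta>0$. Let $w_0$ be the function with $w_0(\pm\infty)=w_\pm$ whose derivative is a constant multiple of $(1+\eta^2x^2)^{-q}$, and let $w$ solve $w_t+ww_x=0$, $w(0,\cdot)=w_0$. The relations
\[
\lambda^+(\br,\bu)(t,x)=w(1+t,x),\qquad \Sigma^-(\br,\bu)=\Sigma^-(\rho_\pm,u_\pm)
\]
define a smooth solution $(\br,\bu)$ of the Euler system with $\rho_-<\br<\rho_+$. Its initial value is denoted by $(\br_0,\bu_0)$.

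\begin{lemma}\label{wave}
Let $R=|\bu_{xx}|+\bu_x^2$. Then $0<\bu_x\le C$ and $\int\bu_x\le C$. All first derivatives of $\br,\bu$ are $O(\bu_x)$, $|\br_{xx}|\le CR$, and
\[
r(t):=\|R(t)\|+\|R(t)\|_\infty\le C(1+t)^{-1-\frac1{4q}} .
\]
\end{lemma}

\begin{proof}
The velocity $\bu$ is an increasing affine function of $w$, and $\br$ is a smooth function of $\bu$. So it suffices to estimate $w$ at time $s=1+t$. At $x=\xi+sw_0(\xi)$,
\[
w_x=\frac{w_0'(\xi)}{1+sw_0'(\xi)}\in\Big(0,\frac1s\Big),\qquad
|w_{xx}|=\frac{|w_0''(\xi)|}{(1+sw_0'(\xi))^3}\le Cw_x^{1+\frac1{2q}},
\]
because $|w_0''|\le C(w_0')^{1+1/(2q)}$. Thus $\|R\|_\infty\le Cs^{-1-1/(2q)}$. Since $w_{xx}$ changes sign once, $\int|w_{xx}|=2\|w_x\|_\infty$, so $\int R\le C/s$. Interpolation gives the $L^2$ bound.
\end{proof}

\subsection{Main Results}

Put
\[
\psi=u-\bu,\qquad Q=\frac{\rho^\gamma-\br^\gamma-\gamma\br^{\gamma-1}(\rho-\br)}{\gamma-1},\qquad
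\beta=\alpha-\frac12,\qquad b=\frac{\alpha+\gamma-1}2 .
\]
Our hypotheses on the data are
\begin{equation}\label{data}
\rho_0\ge0,\quad (\rho_0^\beta)_x\in L^2,\quad Q(\rho_0,\br_0)\in L^1,\quad
m_0=\rho_0\bu_0+\sqrt{\rho_0}\,z_0\ \text{ with }z_0\in L^2 .
\end{equation}
In the presence of vacuum, $\rho^\alpha\psi_x$ is understood as the distribution
\begin{equation}\label{Lambda}
\Lambda=\big(\rho^\beta\sqrt\rho\,\psi\big)_x-\frac\alpha\beta(\rho^\beta)_x\sqrt\rho\,\psi .
\end{equation}

\begin{definition}\label{weak}
We call $(\rho,u)$ a global weak solution of \eqref{NS} if the following hold for every $T>0$.

(1) $0\le\rho\in L^\infty((0,T)\times\R)$, and $(\rho^\beta)_x,\ \sqrt\rho\,\psi\in L^\infty(0,T;L^2)$.

(2) $\rho(0)=\rho_0$, and for $0\le t_1\le t_2$ and $\varphi\in C^1_c([t_1,t_2]\times\R)$,
\[
\int\rho\varphi\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int(\rho\varphi_t+\rho u\varphi_x)\,dt .
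\]

(3) For $\varphi\in C_c^\infty([0,T)\times\R)$,
\[
\int m_0\varphi(0)+\int_0^T\!\!\int\big[\rho u\varphi_t+(\rho u^2+p-\rho^\alpha\bu_x)\varphi_x\big]dt=\langle\Lambda,\varphi_x\rangle .
\]
\end{definition}

Up to misprinted signs, this is the notion used in \cite{JWX}, where the Euler equations for $(\br,\bu)$ are subtracted. The continuity of $\rho$ in time with values in $(W^{1,\infty})^*$ listed there has to be read locally in $x$, since $\rho$ is not integrable, and it then follows from (2).

\begin{theorem}[Existence]\label{T1}
Under \eqref{range} and \eqref{data}, problem \eqref{NS} has a global weak solution such that
\begin{gather}
\rho\in C((0,\infty)\times\R),\qquad 0\le\rho\le C,\label{B1}\\
\sup_{t\ge0}\int\big[\rho\psi^2+(\rho^\beta)_x^2+Q\big]+\int_0^\infty\!\!\int\big[(\rho^b-\br^b)_x^2+\Lambda^2\big]dt\le C.\label{B2}
\end{gather}
\end{theorem}

\begin{theorem}[Stability]\label{T2}
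Every global weak solution with \eqref{B1} and \eqref{B2} satisfies $\|(\rho-\br)(t)\|_\infty\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}[Vanishing of vacuum]\label{T3}
Let $(\rho,u)$ be as in Theorem \ref{T2} and let $0<\rho_1<\rho_-$. There is $T_0$ such that $\rho\ge\rho_1$ for $t\ge T_0$ and, for every $T>T_0$,
\begin{equation}\label{strong}
\begin{gathered}
\rho-\br,\ \psi\in L^\infty(T_0,T;H^1),\qquad \psi\in L^2(T_0,T;H^2),\\
\rho_t\in L^\infty(T_0,T;L^2),\qquad u_t\in L^2(T_0,T;L^2).
\end{gathered}
\end{equation}
Among solutions with \eqref{strong} and $\inf\rho>0$, it is determined by its value at $T_0$. Moreover,
\[
\lim_{t\to\infty}\|(\rho-\br,u-\bu)(t)\|_{L^s(\R)}=0\qquad\text{for all }2\le s\le\infty .
\]
\end{theorem}

\begin{remark}
These statements contain the main results of \cite{JWX}, Theorems 2.1--2.3 there. That paper also requires $\eta$ to be small and $\rho_0|m_0/\rho_0-\bu_0|^3$ to be integrable. It only sketches the proof of its third theorem, which does not assert $L^2$ convergence of the density. Its supplementary blow-up statement (Theorem 5.1) is not discussed here.
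\end{remark}

We record two elementary facts about $g_s=(\rho^s-\br^s)/s$, $s>0$. As $\br$ stays in a compact subset of $(0,\infty)$,
\begin{equation}\label{equiv}
|g_s|\asymp|\rho-\br|\asymp\sqrt Q\qquad\text{for $\rho$ in any bounded subset of }[0,\infty).
\end{equation}
Also $Q\asymp\rho^\gamma$ for $\rho\ge2\rho_+$. Since $\alpha,b,2\beta\in(0,\gamma]$, it follows that
\begin{equation}\label{growth}
|g_\alpha|+|g_b|\le C(\sqrt Q+Q),\qquad \rho^\beta\le C(1+\sqrt Q)\qquad\text{for all }\rho\ge0 .
\end{equation}

\section{Existence of a weak solution}

A solution on a compact time interval will be called \emph{strong} if $\inf\rho>0$ and it has the regularity \eqref{strong} on that interval. Then $\rho-\br$ is continuous in time with values in $C_0(\R)$, and the mass coordinate $y$, given by $dy=\rho\,dx-\rho u\,dt$, defines a bi-Lipschitz change of variables. The time derivative at fixed $y$ is $D=\partial_t+u\partial_x$. It commutes with $\partial_y=\rho^{-1}\partial_x$, and $\frac d{dt}\int\rho f=\int\rho Df$. Set
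\[
h=\frac{\mu_y}\alpha=\rho^{\alpha-2}\rho_x,\qquad \Pi=\partial_\rho Q=\gamma g_{\gamma-1}.
\]
The mass equation gives $D\mu=-\alpha\mu u_x$, hence $Dh=-(\mu u_x)_y$. Subtracting the Euler equation for $\bu$ from the equation for $u$, we obtain the following identities in $L^2_{t,x}$:
\begin{equation}\label{two}
D\psi=-\Pi_x-\psi\bu_x+\rho^{-1}(\mu u_x)_x,\qquad D(\psi+h)=-\Pi_x-\psi\bu_x .
\end{equation}
Since $\sqrt\rho\,h=(\rho^\beta)_x/\beta$,
\[
E(t):=\int\Big[\frac12\rho\psi^2+\frac\alpha2\rho(\psi+h)^2+(1+\alpha)Q\Big]\asymp\int\big[\rho\psi^2+(\rho^\beta)_x^2+Q\big].
\]

\begin{lemma}\label{entropy}
Let $(\rho,u)$ be a strong solution on $[t_0,T]$ with $E(t_0)\le M$. Then $\rho\le K$ and
\begin{equation}\label{uniform}
\sup_{[t_0,T]}E+\int_{t_0}^T\!\!\int\big[\mu\psi_x^2+(g_b)_x^2+\bu_x(\rho\psi^2+Q)\big]dt\le C,
\end{equation}
where $K$ and $C$ depend on the solution only through $M$.
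\end{lemma}

\begin{proof}
\emph{Step 1. The identity.} With $\bar D=\partial_t+\bu\partial_x$, we have $\bar D\rho=-\rho\bu_x-(\rho\psi)_x$ and $\bar D\br=-\br\bu_x$. As $Q$ is homogeneous of degree $\gamma$ in $(\rho,\br)$, this gives $\bar DQ=-\gamma\bu_xQ-\Pi(\rho\psi)_x$. Thus
\[
\frac d{dt}\int Q=\int\rho\psi\Pi_x-(\gamma-1)\int\bu_xQ .
\]
Multiply the two equations \eqref{two} by $\rho\psi$ and $\alpha\rho(\psi+h)$, integrate, and add $1+\alpha$ times the last identity. The terms $\rho\psi\Pi_x$ cancel. So do the terms $\mu_x\psi\bu_x$, because $\alpha\rho h=\mu_x$. What remains is
\begin{equation}\label{identity}
E'+\int\Big[\mu\psi_x^2+\mu_x\Pi_x+(1+\alpha)\bu_x\big(\rho\psi^2+(\gamma-1)Q\big)\Big]=\int\mu\psi\bu_{xx}.
\end{equation}

\emph{Step 2. The estimate.} Using $\rho^{s-1}\rho_x=(g_s)_x+\br^{s-1}\br_x$ with $s=b$ and $s=\alpha$, we find
\begin{align*}
\frac{\mu_x\Pi_x}{\alpha\gamma}&=(\rho^{b-1}\rho_x)^2-\rho^{\alpha-1}\rho_x\,\br^{\gamma-2}\br_x\\
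&=(g_b)_x^2+2(g_b)_x\,\br^{b-1}\br_x-(g_\alpha)_x\,\br^{\gamma-2}\br_x .
\end{align*}
Integrate the last two terms by parts and move them to the right of \eqref{identity}. Put $e=\rho\psi^2+Q$. By Lemma \ref{wave} and \eqref{growth}, the whole right side is then at most
\[
C\int R\big(\rho^\beta\sqrt\rho\,|\psi|+|g_b|+|g_\alpha|\big)\le C\int R(\sqrt e+e)\le Cr(t)(1+E).
\]
Since $r\in L^1(0,\infty)$, Gronwall's inequality proves \eqref{uniform}. Finally, $\int Q\le C$ shows that every unit interval contains a point where $\rho\le C$. Together with $\|(\rho^\beta)_x\|\le C$ this gives $\rho\le K$.
\end{proof}

The next lemma makes artificial viscosity unnecessary.

\begin{lemma}\label{lower}
Let $(\rho,u)$ be a strong solution on $[0,T]$ with $\rho\le K$ and $(\rho-\br,\psi)(0)\in C_c^\infty$. Then $\rho(t,x)\ge e^{-Lt}\inf\rho(0)$, where $L$ depends on the solution only through $K$ and its initial value.
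\end{lemma}

\begin{proof}
We use the variables $(t,y)$. Let $\tau=1/\rho$, $v=u+h$ and $a=\gamma\rho^{\gamma-\alpha}$. Then
\[
D\tau=u_y,\qquad Dv=-p_y=-a(v-u).
\]
The second equation is a linear ODE for $v$, with smooth initial value and with $a,u\in L^\infty(0,T;H^1_{\rm loc})$. Hence $v\in W^{1,\infty}(0,T;H^1_{\rm loc})$, and we may differentiate in $y$. Put $A=\int_{1/K}^\tau\gamma s^{\alpha-\gamma}ds$, so that $DA=au_y$. Because $\gamma>\alpha$, we have $0\le A\le\gamma K^{\gamma-\alpha}\tau$ and $a_yh\ge0$. Therefore
\[
D(v_y-A)=-av_y-a_yh\le-a(v_y-A).
\]
It follows that $v_y\le A+\|v_y(0)\|_\infty\le L\tau$, with $L=\gamma K^{\gamma-\alpha}+K\|v_y(0)\|_\infty$. Since $h=-\rho^{\alpha+1}\tau_y$, this says
\[
D\tau-(\rho^{\alpha+1}\tau_y)_y\le L\tau .
\]
For $k>\sup\tau(0)$, the function $(e^{-Lt}\tau-k)_+$ has compact support and vanishes at $t=0$. Testing the inequality for $e^{-Lt}\tau$ with it shows that its $L^2(dy)$ norm does not increase. Thus $\tau\le e^{Lt}\sup\tau(0)$.
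\end{proof}

Two more estimates provide compactness. For the first, write the equation for $\psi$ as
\begin{equation}\label{F}
\rho D\psi=(\mu\psi_x)_x+\sqrt\rho\,F,\qquad F=\rho^\beta\bu_{xx}+\sqrt\rho\,\big[(\alpha h-\psi)\bu_x-\Pi_x\big].
\end{equation}
Since $\Pi_x=\gamma\rho^{\gamma-\alpha}h-\gamma\br^{\gamma-2}\br_x$, bounds on $\rho$ and $E$ imply $\|F(t)\|\le C$.

\begin{lemma}\label{gain}
A strong solution on $[0,T]$ with $E(0)\le M$ satisfies
\[
\int_0^T\!\!\int\frac{\rho|\psi|^{5/2}}{1+x^2}\,dt\le C(1+T).
\]
\end{lemma}

\begin{proof}
Let $\chi=\arctan x$, and let $G$ be the odd function with $G'(s)=\min\{|s|,|s|^{1/2}\}$. Then $|G|\le s^2$, $|G''|\le1$ and $|s|^{5/2}\le C(s^2+sG(s))$. Multiplying \eqref{F} by $\chi G'(\psi)$ gives
\[
\int\chi'\rho\psi G=\frac d{dt}\int\chi\rho G+\int\big[\chi G''\mu\psi_x^2+\chi'G'\mu\psi_x-\chi'\bu\rho G-\chi G'\sqrt\rho\,F\big].
\]
We have $|\chi'G'\mu\psi_x|\le\mu\psi_x^2+(\chi')^2K^\beta\sqrt\rho\,|\psi|$. Hence the bracket is bounded by $C(\mu\psi_x^2+\rho\psi^2+F^2+\chi')$. Also $|\int\chi\rho G|\le CE$. Integrate in time and use \eqref{uniform}.
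\end{proof}

\begin{lemma}\label{modulus}
Let $I$ be a time interval. Suppose that $\rho\ge0$ is continuous on $I\times\R$, satisfies the mass equation of Definition \ref{weak} there, and obeys $\|\rho\|_\infty+\|(\rho^\beta)_x\|+\|\sqrt\rho\,\psi\|\le M$. Then $\rho$ is uniformly continuous on $I\times\R$, with a modulus that depends on $(\rho,u)$ and $I$ only through $M$.
\end{lemma}

\begin{proof}
The bounds give $|\rho(t,x)-\rho(t,x')|\le C|x-x'|^\kappa$ with $\kappa=\min\{\frac12,\frac1{2\beta}\}$. Test the mass equation with a mollifier of width $\ell\le1$ centered at $x$. As $\rho u$ is bounded in $L^2+L^\infty$,
\[
|\rho(t,x)-\rho(t',x)|\le C\ell^\kappa+C|t-t'|\ell^{-3/2}.
\]
For $|t-t'|\le1$, take $\ell=|t-t'|^{1/2}$.
\end{proof}

We shall use the following special case of the theorem of Mellet and Vasseur \cite{MV}; see also \cite[Proposition 2.1]{KV}.
\begin{quote}
\emph{Replace $\mu$ in \eqref{NS} by a smooth function $\tilde\mu(\rho)$ lying between two positive constants. If the initial density has a positive lower bound and $(\rho-\br,\psi)(0)\in H^1$, then there is a solution that is strong on every $[0,T]$.}
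\end{quote}
Those papers use a fixed smooth profile joining the far fields. It differs from $(\br,\bu)$ by a function bounded in $H^2$ on bounded time intervals, so the statement is the same.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. Approximate data.} As at the end of Lemma \ref{entropy}, $\rho_0$ is bounded. So $f=\rho_0^\beta-\br_0^\beta\in H^1$ by \eqref{equiv}. Note that $\br_0^\beta+(1-\frac1n)f\ge\rho_-^\beta/n$. Approximating $(1-\frac1n)f$ in $H^1$, we find $f_n\in C_c^\infty$ with $f_n\to f$ in $H^1$ and $\br_0^\beta+f_n>0$. Choose $z_{0n}\in C_c^\infty$ with $z_{0n}\to z_0$ in $L^2$, and set
\[
\rho_{0n}=(\br_0^\beta+f_n)^{1/\beta},\qquad u_{0n}=\bu_0+z_{0n}/\sqrt{\rho_{0n}} .
\]
Then $E_n(0)\le C$, $\rho_{0n}\to\rho_0$ uniformly, and $\rho_{0n}u_{0n}\to m_0$ in $L^2_{\rm loc}$.

These data determine the constants $K$ and $L_n$ of Lemmas \ref{entropy} and \ref{lower}. Apply the quoted result with $\tilde\mu=\rho^\alpha$ on a neighborhood of $J_n=[e^{-nL_n}\inf\rho_{0n},K]$. As long as $t\le n$ and the density stays in that neighborhood, the two lemmas confine it to $J_n$. By continuity it stays in $J_n$ up to time $n$. We thus have strong solutions $(\rho_n,u_n)$ on $[0,n]$ of the original equations, and they satisfy \eqref{uniform} uniformly in $n$.

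\emph{Step 2. Compactness.} By Lemma \ref{modulus} and the Arzel\`a--Ascoli theorem, along a subsequence $\rho_n\to\rho$ locally uniformly on $[0,\infty)\times\R$. We may also assume that $z_n=\sqrt{\rho_n}\,\psi_n\rightharpoonup z$ and $(\rho_n^\beta)_x\rightharpoonup(\rho^\beta)_x$ weakly in $L^2_{\rm loc}$. We claim that $z_n\to z$ strongly in $L^2_{\rm loc}$.

On a compact rectangle where $\rho>0$, estimate \eqref{uniform} bounds $\rho_n$ in $L^\infty_tH^1_x$ and $u_n$ in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_{t,x}$ for large $n$. So $\rho_nu_n$ is bounded in $L^2_tH^1_x$, and by the momentum equation its time derivative is bounded in $L^2_tH^{-1}_x$. By the Aubin--Lions lemma $\rho_nu_n$, and hence $z_n$, converges in $L^2$ of the rectangle.

Now let $B\subset[0,\infty)\times\R$ be compact and $\delta>0$. Finitely many such rectangles cover $B\cap\{\rho\ge\delta\}$. On $B_\delta=B\cap\{\rho<\delta\}$, H\"older's inequality and Lemma \ref{gain} give, for large $n$,
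\[
\iint_{B_\delta}z_n^2\le\Big(\iint_B\rho_n|\psi_n|^{5/2}\Big)^{4/5}\Big(\iint_{B_\delta}\rho_n\Big)^{1/5}\le C(B)\,\delta^{1/5}.
\]
The weak limit $z$ obeys the same bound. Letting $\delta\to0$ proves the claim and shows that $z=0$ a.e.\ on $\{\rho=0\}$.

\emph{Step 3. The limit.} Define $u=\bu+z/\sqrt\rho$ where $\rho>0$, and $u=\bu$ elsewhere. Then $z=\sqrt\rho\,\psi$, and $\rho_nu_n\to\rho u$ and $\rho_nu_n^2\to\rho u^2$ in $L^1_{\rm loc}$. In \eqref{Lambda}, $(\rho_n^\beta)_xz_n$ is the product of a weakly and a strongly convergent sequence. Hence $\Lambda_n=\rho_n^\alpha(\psi_n)_x$, which is bounded in $L^2_{t,x}$, converges weakly to $\Lambda$. So the identities of Definition \ref{weak} pass to the limit. The bounds \eqref{B1} and \eqref{B2} follow from Lemma \ref{entropy} by lower semicontinuity, after setting $u=\bu$ on a null set of times.
\end{proof}

\section{Asymptotic behavior of weak solutions}

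\begin{proof}[Proof of Theorem \ref{T2}]
Let $N(t)=\|(\rho-\br)(t)\|_\infty$. By \eqref{equiv} and \eqref{B2},
\[
N^4\le C\|g_b\|_\infty^4\le C\|g_b\|^2\|(g_b)_x\|^2\le C\|(g_b)_x\|^2\in L^1(0,\infty).
\]
By Lemmas \ref{wave} and \ref{modulus}, the bounded function $N$ is uniformly continuous, and so is $N^4$. A uniformly continuous integrable function on $(0,\infty)$ tends to zero (Barb\u alat's lemma).
\end{proof}

\section{Vanishing of vacuum states and convergence in $L^2$}

Theorems \ref{T1} and \ref{T2} are now proved. This section supplies the arguments for which \cite{JWX} refers to the literature.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1. Regularity.} By Theorem \ref{T2}, $\rho\ge\rho_1$ after some time $T_1$. For $t>T_1$, \eqref{B2} bounds $\rho-\br$ in $H^1$ and $\psi,h,F$ in $L^2$. By \eqref{Lambda}, $\psi_x=\rho^{-\alpha}\Lambda\in L^2((T_1,\infty)\times\R)$. The mass equation now gives $\rho\in H^1_{\rm loc}$ in $(t,x)$, so test functions $\varphi/\rho$ are admissible in the momentum equation. Thus \eqref{F} may be divided by $\rho$, and $Y=\psi$ solves the linear, uniformly parabolic equation
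\begin{equation}\label{linear}
Y_t-(\rho^{\alpha-1}Y_x)_x=(h-u)Y_x+F/\sqrt\rho .
\end{equation}
The coefficients $(\rho^{\alpha-1})_x$ and $h-u$ are bounded in $L^2+L^\infty$, uniformly in time. We use this together with $\|f\|_\infty^2\le\|f\|\,\|f_x\|$.

A solution of \eqref{linear} in $L^\infty_tL^2_x\cap L^2_tH^1_x$ has $Y_t\in L^2_tH^{-1}_x$ on bounded time intervals. The difference $Z$ of two such solutions therefore satisfies $\frac d{dt}\|Z\|^2\le C\|Z\|^2$, which gives uniqueness in this class. For $H^1$ data, the multipliers $Y$ and $-Y_{xx}$ give a bound on $\|Y\|$ on bounded time intervals and
\begin{equation}\label{H1}
\frac d{dt}\|Y_x\|^2+c\|Y_{xx}\|^2\le C(1+\|Y_x\|^2).
\end{equation}
Mollifying the coefficients, we obtain a solution in $L^\infty_tH^1_x\cap L^2_tH^2_x$. Choose $T_0>T_1$ with $\psi(T_0)\in H^1$. By uniqueness the solution with this initial value is $\psi$, and the equations give the rest of \eqref{strong}.

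For $0<\ell<1$ and large $t$, \eqref{H1} implies
\[
\|\psi_x(t)\|^2\le C\ell+C\ell^{-1}\int_{t-\ell}^t\|\psi_x\|^2ds .
\]
Hence $\|\psi_x(t)\|\to0$. Put $W=(\rho-\br,\psi)$. Using Theorem \ref{T2}, and Lemma \ref{entropy} with $t_0=T_0$, we conclude that
\begin{equation}\label{late}
\sup_{t\ge T_0}\|W\|_{H^1}\le C,\qquad \|W(t)\|_\infty\to0,\qquad
H:=\|W_x\|^2+\int\bu_x|W|^2+r\in L^1(T_0,\infty).
\end{equation}

\emph{Step 2. Uniqueness.} Let $(\hat\rho,\hat u)$ be another strong solution. Set $\varrho=\rho-\hat\rho$, $U=u-\hat u$ and $f=\hat u_t+\hat u\hat u_x$. Then
\[
\varrho_t+(\varrho u+\hat\rho U)_x=0,\qquad
\rho DU+\rho U\hat u_x+\varrho f=\big(\mu U_x+(\mu-\hat\mu)\hat u_x-p+\hat p\big)_x .
\]
Multiply by $\varrho$ and $U$, use $\|U\|_\infty+\|(\hat\rho U)_x\|\le C\|U\|_{H^1}$, and absorb $\|U_x\|^2$ in the viscous term. On $[T_0,T]$ this gives
\[
\frac d{dt}\int(\varrho^2+\rho U^2)\le C(T)\big(1+\|u_x\|_\infty+\|\hat u_x\|_\infty^2+\|f\|^2\big)\int(\varrho^2+\rho U^2).
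\]
The coefficient is integrable in time, so Gronwall's inequality proves uniqueness.

\emph{Step 3. Convergence in $L^2$.} We use energies that are truncated at a small amplitude $k>0$. Let $\theta(s)=k^2(1-\cos(s/k))$. Then
\[
0\le\theta\le2\min\{s^2,k^2\},\qquad|\theta'|\le|s|,\qquad|\theta''|\le1,\qquad \theta\ge s^2/4\ \text{ for }|s|\le k .
\]
All constants below are independent of $k$. Fix a sign in \eqref{RI}, drop it from the notation, and put $\zeta=\Sigma-\bar\Sigma$. The weight $\omega=\rho^{(3-\gamma)/4}$, the reciprocal of the integrating factor of Lax \cite{Lax}, satisfies
\[
\omega_t+(\lambda\omega)_x=\frac{\gamma+1}4\,\omega\Big(u_x\pm\frac{\sigma\rho_x}\rho\Big)=\frac{\gamma+1}4\,\omega\Sigma_x .
\]
Together with \eqref{RI} and its inviscid version for $\bar\Sigma$, this gives
\begin{align*}
\frac d{dt}\int\omega\theta(\zeta)={}&\frac{\gamma+1}4\int\omega\theta\zeta_x+\int\omega\Big[\frac{\gamma+1}4\theta+(\bar\lambda-\lambda)\theta'\Big]\bar\Sigma_x\\
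&-\int\Big(\frac\omega\rho\theta'\Big)_x\mu\psi_x+\int\frac\omega\rho\theta'\,(\mu\bu_x)_x .
\end{align*}
Each of the four integrals is $O(H)$. To see this, note that
\[
|\zeta|+|\lambda-\bar\lambda|\le C|W|\le C,\qquad |\rho_x|\le|W_x|+C\bu_x,\qquad|\zeta_x|\le C(|W_x|+\bu_x|W|).
\]
The first integral equals $-\int\omega_x\Theta(\zeta)$, where $\Theta(s)=\int_0^s\theta=O(|s|^3)$. It is therefore bounded by $C\int(|W_x|^2+|W|^6+\bu_x|W|^2)$, and $\int|W|^6\le C\|W\|^4\|W_x\|^2$. The second is $O(\int\bu_x|W|^2)$. For the third, use $|(\omega\rho^{-1}\theta')_x|\le C(|W_x|+\bu_x|W|)$. The fourth is bounded by $C\int|W|(\bu_x|W_x|+R)\le CH$.

Fix $T\ge T_0$ and $k$. By \eqref{late}, $|\zeta(t,\cdot)|\le k$ for large $t$. Integrating from $T$ to $t$, we get
\[
\limsup_{t\to\infty}\|\zeta(t)\|^2\le C\int\min\{\zeta(T)^2,k^2\}+C\int_T^\infty H\,dt .
\]
Let $k\to0$, using dominated convergence, and then let $T\to\infty$. This shows $\|\zeta(t)\|\to0$ for both signs, so $\|W(t)\|\to0$. Interpolation with $\|W(t)\|_\infty\to0$ covers all $2\le s\le\infty$.
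\end{proof}

\end{document}
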